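\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{Smyth's conjecture and non-deterministic rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smyth conjectured in 1986 that local triangle inequalities are the only obstruction to a linear relation holding among Galois-conjugate algebraic numbers. Ellenberg and Hardt proved this in 2025. We give a short and explicit proof: the probability distribution that the conjecture calls for is obtained by summing random geometric series and rounding to a lattice. The construction is exact, so there are no error terms to estimate. It also works over number fields, where it proves a conjecture of Hardt and Yin.
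\end{abstract}

\maketitle

\section{Introduction}

Can three nonzero Galois-conjugate algebraic numbers satisfy $3\theta_1+5\theta_2+7\theta_3=0$? They can, and by a criterion of Smyth \cite{Smy86} the matrix
\[
\begin{bmatrix}
1&-1&3&-3&2&-2\\
-2&2&1&-1&3&-3\\
1&-1&-2&2&-3&3
\end{bmatrix}
\]
is a certificate. Its columns lie on the plane $3x+5y+7z=0$, and every row lists the same six numbers. A column chosen at random is therefore a random point of the plane whose three coordinates have the same distribution. Smyth found local conditions on the coefficients which are necessary for such a certificate to exist, and he conjectured that they are sufficient.

Speyer \cite{Spe} treated coefficients of the form $(1,1,a)$ over number fields, and Hardt and Yin \cite{HY22} proved the analogue of the conjecture over $\F_q(t)$. The conjecture itself was settled by Ellenberg and Hardt \cite{EH25}, whose proof is the only earlier one we know. They count lattice points in slices of a large ellipsoid to obtain nearly equal marginals, and then show that the discrepancy can be removed. That second step uses linear programming duality, an $L^1$ stability theorem for functions with small second differences, and a separate analysis near the boundary of the ellipsoid.

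Here we write down a distribution whose marginals are exactly equal from the start. We use only B\'ezout's identity, the convergence of a geometric series, and the central symmetry of a parallelepiped.

Let $K$ be a number field and $a_1,\dots,a_n\in K$, and write $\eqd$ for equality in distribution. Following \cite{EH25}, we consider the system
\begin{equation}\label{eq:system}
a_1X_1+\dots+a_nX_n=0,\qquad X_1\eqd\cdots\eqd X_n .
\end{equation}
A \emph{solution over $K$} is a random vector $X$ with finite support in $K^n$ which satisfies \eqref{eq:system}. As in \cite[\S1.2]{EH25}, the point mass at the origin does not count as a solution.

\begin{thm}[{Ellenberg--Hardt \cite[Theorem 1]{EH25}}]\label{th:main}
For $a_1,\dots,a_n\in\Q$, the system \eqref{eq:system} has a solution over $\Q$ if and only if every index $i$ satisfies
\begin{itemize}
\item $|a_i|_p\le\max_{j\ne i}|a_j|_p$ for all primes $p$, and
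\item $|a_i|\le\sum_{j\ne i}|a_j|$.
\end{itemize}
\end{thm}

Hardt and Yin proposed a version of this statement for number fields \cite[Conjecture 10.1]{HY22}, which is left open in \cite{EH25}. A small addition to our argument proves it; see Theorem~\ref{th:nf}.

The link with Galois conjugates is the following known criterion \cite[Theorem 2]{Smy86}, in the form given in \cite{HY22}. The proof of Theorem~\ref{th:main} does not use it.

\begin{prop}\label{pr:criterion}
For elements $a_1,\dots,a_n$ of a number field $K$, the following are equivalent:
\begin{enumerate}
\item $\sum a_i\theta_i=0$ for some nonzero algebraic numbers $\theta_i$ which are conjugate over $K$;
\item the system \eqref{eq:system} has a solution over $K$;
\item $\sum a_i\Pi_i$ is singular for some permutation matrices $\Pi_i$ of a common size $N$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$: Choose a finite Galois extension $L/K$ containing the $\theta_i$ and a $K$-linear map $\ell:L\to K$ with $\ell(\theta_1)\ne0$. Put $X_i=\ell(\sigma\theta_i)$, with $\sigma$ uniform in $\Gal(L/K)$.

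$(2)\Rightarrow(3)$: Equality of the marginals is a homogeneous linear system, with integer coefficients, in the masses of the points of the support. It has a solution in positive reals, hence one in positive integers. List the points, with these multiplicities, as the columns of a matrix. The rows are permutations $\Pi_iu$ of one nonzero vector $u$, and $\sum a_i\Pi_iu=0$.

$(3)\Rightarrow(1)$: Take a nonzero $u\in K^N$ in the kernel, and a Galois extension $L/K$ with group $S_N$. By the normal basis theorem the permutation representation $K^N$ embeds in $L$. Let $\theta_i$ be the image of $\Pi_iu$.
\end{proof}

Together, Theorem~\ref{th:main} and Proposition~\ref{pr:criterion} give Smyth's conjecture in its original form.

\begin{thm}[\cite{EH25}]
Rational numbers $a_1,\dots,a_n$ are the coefficients of a linear relation among nonzero, not necessarily distinct, Galois conjugates exactly when they satisfy the inequalities of Theorem~\ref{th:main}.
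\end{thm}

\subsection{Outline of the proof}
We would like to take a real random vector on the hyperplane $\sum a_ix_i=0$ and round every coordinate to the nearest integer, but this takes us off the hyperplane. The $p$-adic conditions do let us round any \emph{one} coordinate correctly while landing on an integer point of the hyperplane. This gives $n$ rounding maps, each of which controls one marginal. The key observation is that, if suitable uniform noise is added before rounding, all $n$ maps produce the same distribution. That distribution then has all $n$ of its marginals under control.

The noise affects different marginals differently, so we must compensate for it in advance. We do this in section~\ref{s:real}, using the real inequalities. Section~\ref{s:round} constructs the rounding maps, and section~\ref{s:proof} puts the two together to prove Theorem~\ref{th:main}. Section~\ref{s:nf}, which is not needed for that proof, treats number fields.

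\subsection{Acknowledgments}
The probabilistic language comes from \cite{EH25}, as does the plan of combining a real distribution with a lattice whose coordinate projections agree. The necessity of the local conditions is due to Smyth. Two classical devices also appear. The series in section~\ref{s:real} is the usual solution of $T\eqd Y+\rho T$, an infinite convolution of the kind studied in \cite{JW35}. Adding uniform noise before rounding is known in signal processing as dithering \cite{Sch64,ZF96}, and the densities of our sums of uniform vectors are box splines \cite{BHR93}. No result from these sources is assumed below.

\section{Equalizing marginals over the real numbers}\label{s:real}

Until section~\ref{s:nf} the $a_i$ are rational, and
\[
H=\Big\{x\in\R^n:\sum a_ix_i=0\Big\}.
\]
We call a distribution \emph{symmetric} if it is invariant under negation, and we write $*$ for convolution.

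\begin{prop}\label{pr:real}
Suppose that $|a_i|<\sum_{j\ne i}|a_j|$ for all $i$. Let $\mu_1,\dots,\mu_n$ be symmetric, compactly supported probability measures on $\R$. Then there is a bounded random vector $W$ in $H$ such that $\law(W_i)*\mu_i$ does not depend on $i$.
\end{prop}

\begin{proof}
Choose signs $\epsilon_i=\pm1$ with $a_i\epsilon_i=|a_i|$, and put
\begin{equation}\label{eq:rho}
\rho_i=\frac{a_i\epsilon_i}{\sum_{j\ne i}a_j\epsilon_j},
\end{equation}
so that $|\rho_i|<1$. Let $\nu_i$ be the convolution of all the $\mu_j$ with $j\ne i$. Take independent random variables $Y_{i,k}$, for $1\le i\le n$ and $k\ge0$, with $\law(Y_{i,k})=\nu_i$, and set
\[
T_i=Y_{i,0}+\rho_iY_{i,1}+\rho_i^2Y_{i,2}+\cdots .
\]
The $T_i$ are bounded, symmetric and independent. Write $\tau_i=\law(\rho_iT_i)$. Splitting off the first term of the series shows that $\law(T_i)=\nu_i*\tau_i$. Now define
\[
W_i=\epsilon_i\Big(T_i-\sum_{j\ne i}\rho_jT_j\Big).
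\]
The coefficient of $T_j$ in $\sum_i a_iW_i$ is $a_j\epsilon_j-\rho_j\sum_{i\ne j}a_i\epsilon_i=0$, so $W$ lies in $H$. By symmetry and independence, the signs in the definition of $W_i$ do not affect its law, which is therefore $\nu_i*\tau_1*\cdots*\tau_n$. Hence
\[
\law(W_i)*\mu_i=\mu_1*\cdots*\mu_n*\tau_1*\cdots*\tau_n
\]
for every $i$.
\end{proof}

\section{Rounding to the lattice}\label{s:round}

In this section the $a_i$ are not all zero and satisfy the $p$-adic conditions of Theorem~\ref{th:main}. After scaling we may take them to be integers. Let $\Lambda=H\cap\Z^n$, a lattice spanning $H$, and let $[t]=\lfloor t+\frac12\rfloor$ be the integer nearest to $t$.

Fix an index $i$. The $p$-adic conditions say that $\gcd_{j\ne i}a_j$ divides $a_i$. By B\'ezout's identity, some $b_1\in\Lambda$ has $i$th coordinate $1$. Appending a basis $b_2,\dots,b_{n-1}$ of $\{x\in\Lambda:x_i=0\}$ gives a basis of $\Lambda$. Define $R_i:H\to\Lambda$ by rounding in this basis, and let $P_i$ be the parallelepiped which rounds to $0$:
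\[
R_i\Big(\sum_l t_lb_l\Big)=\sum_l[t_l]\,b_l,
\qquad
P_i=\Big\{\sum_l t_lb_l:-\tfrac12\le t_l<\tfrac12\Big\}.
\]
For $x\in\Lambda$ we have $R_i(z)=x$ exactly when $z-x\in P_i$. The $i$th coordinate of $z=\sum t_lb_l$ is $t_1$, so
\begin{equation}\label{eq:coordinate}
R_i(z)_i=[z_i].
\end{equation}
Each $P_i$ agrees with $-P_i$ up to a set of measure zero. Being fundamental parallelepipeds of one lattice, the $P_i$ all have the same volume, which we normalize to be $1$.

Let $U^1,\dots,U^n$ be independent random vectors with $U^k$ uniform on $P_k$, and put
\[
E_i=\sum_{k\ne i}U^k_i ,
\]
where $U^k_i$ is the $i$th coordinate of $U^k$.

\begin{prop}\label{pr:round}
Let $W$ be a bounded random vector in $H$, independent of $(U^1,\dots,U^n)$. Then there is a finitely supported random vector $X$ in $\Lambda$ such that $X_i\eqd[W_i+E_i]$ for every $i$.
\end{prop}

\begin{proof}
We first claim that for every $z\in H$ and all $i\ne j$,
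\begin{equation}\label{eq:swap}
R_i(z+U^j)\eqd R_j(z+U^i).
\end{equation}
Given $x\in\Lambda$, put $c=z-x$. The two sides of \eqref{eq:swap} take the value $x$ with probabilities
\[
\vol\big((c+P_j)\cap P_i\big)\qquad\text{and}\qquad\vol\big((c+P_i)\cap P_j\big).
\]
The reflection $y\mapsto c-y$ exchanges these two sets up to measure zero, which proves the claim.

Conditioning on $z=W+\sum_{k\ne i,j}U^k$, we see from \eqref{eq:swap} that the distribution of
\begin{equation}\label{eq:X}
R_i\Big(W+\sum_{k\ne i}U^k\Big)
\end{equation}
is the same for every $i$. Let $X$ have this distribution. It is bounded and lies in $\Lambda$, so its support is finite. Applying \eqref{eq:coordinate} to the $i$th of the expressions \eqref{eq:X} gives $X_i\eqd[W_i+E_i]$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

Suppose that $X$ is a solution, and let $S$ be the common support of the $X_i$. Given a place $v$, choose $s\in S$ with $|s|_v$ maximal; then $s\ne0$. For each $i$, some point $x$ in the support of $X$ has $x_i=s$. Thus $a_i=-\sum_{j\ne i}a_jx_j/s$ with $|x_j/s|_v\le1$, and the triangle inequality at $v$ gives the required condition.

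Conversely, suppose that the local conditions hold. If $|a_i|=\sum_{j\ne i}|a_j|$ for some $i$, then $H$ contains a vector $x\in\{\pm1\}^n$, and the uniform distribution on $\{x,-x\}$ is a solution.

Otherwise all the real inequalities are strict. This forces $n\ge3$, and the $a_i$ are not all zero. The variables $E_i$ of section~\ref{s:round} are bounded and symmetric, because the $U^k$ are. Apply Proposition~\ref{pr:real} with $\mu_i=\law(E_i)$, and take the resulting $W$ independent of $(U^1,\dots,U^n)$. Then
\[
W_1+E_1\eqd\cdots\eqd W_n+E_n,
\]
so the finitely supported vector $X$ of Proposition~\ref{pr:round} satisfies \eqref{eq:system}.

It remains to check that $X$ is not almost surely zero. Each $U^k_1$ is an integer combination of independent uniform variables on $[-\frac12,\frac12)$. The coefficients are not all zero, since the first coordinate does not vanish on $\Lambda$. So the support of $U^k_1$ contains $[-\frac12,\frac12]$. As $n\ge3$, the support of $W_1+E_1$ contains an interval of length $2$. Hence $[W_1+E_1]$ is nonzero with positive probability. \qed

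\section{The case of number fields}\label{s:nf}

By Proposition~\ref{pr:criterion}, the next theorem proves \cite[Conjecture 10.1]{HY22}. At an infinite place $v$, we write $|\cdot|_v$ for the usual absolute value on $K_v=\R$ or $\C$.

\begin{thm}\label{th:nf}
Let $a_1,\dots,a_n$ lie in a number field $K$. Then \eqref{eq:system} has a solution over $K$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\sum a_i\omega_i=0$ for some roots of unity $\omega_i\in\overline K$;
\item[(b)] for every $i$, we have $|a_i|_v\le\max_{j\ne i}|a_j|_v$ at all finite places and $|a_i|_v<\sum_{j\ne i}|a_j|_v$ at all infinite places.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity is known from \cite{Smy86,HY22}; we include an argument. Let $X$ be a solution. As in section~\ref{s:proof}, the non-strict inequalities hold at every place. If (b) fails, then $|a_i|=\sum_{j\ne i}|a_j|$ for some $i$ and some embedding $K\subset\C$. We may assume $a_i\ne0$, since otherwise all the $a_j$ vanish and (a) holds. The $X_j$ have the same nonzero $L^2$ norm, so $-a_iX_i=\sum_{j\ne i}a_jX_j$ is a case of equality in the triangle inequality for $L^2$. Thus, whenever $a_j\ne0$, we have $X_j=\omega_jX_i$ for a constant $\omega_j$, necessarily in $K^\times$. Multiplication by $\omega_j$ permutes the finitely many nonzero values of $X_i$, so $\omega_j$ is a root of unity. Taking $\omega_j=1$ when $a_j=0$, we obtain (a).

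Suppose that (a) holds. Let $\zeta$ be uniform in the finite group generated by the $\omega_i$, and let $\ell:\overline K\to K$ be $K$-linear with $\ell(1)=1$. Then $X_i=\ell(\zeta\omega_i)$ is a solution.

Suppose that (b) holds, so that $n\ge3$. Put $K_\infty=K\otimes_\Q\R=\prod_{v\mid\infty}K_v$. Let $H=\{x\in K_\infty^n:\sum a_ix_i=0\}$, and let $\Lambda=H\cap\OO_K^n$, a lattice spanning $H$ over $\R$. Fix a $\Z$-basis of $\OO_K$, and let $[\,\cdot\,]:K_\infty\to\OO_K$ be rounding in that basis.

The conditions at the finite places put $a_i$ in the fractional ideal generated by the other $a_j$, so $x\mapsto x_i$ maps $\Lambda$ onto $\OO_K$. Lift the chosen basis along this map and append a basis of the kernel. Use the resulting basis of $\Lambda$ to define $R_i$, $P_i$, $U^i$ and then $E_i$, as in section~\ref{s:round}. Equation \eqref{eq:coordinate} still holds, and so does Proposition~\ref{pr:round}, with the same proof. Note that $U^i_i$ is uniform on $\{t\in K_\infty:[t]=0\}$, so its law does not depend on $i$.

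At each infinite place, the roots of unity are dense among the elements of $K_v$ of absolute value $1$. We can therefore choose $\epsilon_i\in K_\infty^\times$ of finite order so that the $v$-component of $a_i\epsilon_i$ is as close as we like to $|a_i|_v$ for every $v\mid\infty$. Since the inequalities in (b) are strict, we can arrange that the elements $\rho_i$ of \eqref{eq:rho} are defined and satisfy $|\rho_i|_v<1$ for every $v\mid\infty$. Let $G\subset K_\infty^\times$ be the finite group generated by $-1$ and the $\epsilon_i$. The proof of Proposition~\ref{pr:real} now applies to measures on $K_\infty$, with ``$G$-invariant'' in place of ``symmetric''.

The law of $E_i$ need not be $G$-invariant, so we add more noise. Take independent copies $U^{k,g}$ of the $U^k$, and put
\[
V=\sum_{g\in G\setminus\{1\}}\ \sum_{k=1}^n g\,U^{k,g}\in H .
\]
Separating the terms with $k\ne i$ from those with $k=i$ gives $\law(V_i+E_i)=\mu_i*\lambda$. Here $\mu_i$ is the convolution of the laws of $gE_i$ over all $g\in G$, which is $G$-invariant, and $\lambda$ is the law of $\sum_{g\ne1}gU^{i,g}_i$, which does not depend on $i$. Let $W$ be the vector that Proposition~\ref{pr:real} provides for these $\mu_i$, taken independent of all the noise. Then the law of $W_i+V_i+E_i$ does not depend on $i$. Proposition~\ref{pr:round}, applied to $W+V$, gives a finitely supported $X$ satisfying \eqref{eq:system}.

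Finally, the coefficient in $x_1$ of the first basis element of $\OO_K$ is a linear functional on $H$ which maps $\Lambda$ onto $\Z$. The last paragraph of section~\ref{s:proof}, applied to this functional, shows that $X$ is not almost surely zero.
\end{proof}

\begin{thebibliography}{BHR93}

\bibitem[BHR93]{BHR93}
C.~de Boor, K.~H\"ollig and S.~Riemenschneider, \emph{Box Splines}, Springer, 1993.

\bibitem[EH25]{EH25}
J.~S. Ellenberg and W.~Hardt, \emph{Smyth's conjecture and a non-deterministic Hasse principle}, arXiv:2503.15833 (2025).

\bibitem[HY22]{HY22}
W.~Hardt and J.~Yin, \emph{Linear relations among Galois conjugates over $\F_q(t)$}, Res. Number Theory \textbf{8} (2022); arXiv:2103.10612.

\bibitem[JW35]{JW35}
B.~Jessen and A.~Wintner, \emph{Distribution functions and the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{38} (1935), 48--88.

\bibitem[Sch64]{Sch64}
L.~Schuchman, \emph{Dither signals and their effect on quantization noise}, IEEE Trans. Commun. Technol. \textbf{12} (1964), 162--165.

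\bibitem[Smy86]{Smy86}
C.~J. Smyth, \emph{Additive and multiplicative relations connecting conjugate algebraic numbers}, J. Number Theory \textbf{23} (1986), 243--254.

\bibitem[Spe]{Spe}
D.~Speyer, MathOverflow post 264035, on the eigenvalues of a sum of two permutation matrices; see the account in \cite[\S10]{HY22}.

\bibitem[ZF96]{ZF96}
R.~Zamir and M.~Feder, \emph{On lattice quantization noise}, IEEE Trans. Inform. Theory \textbf{42} (1996), 1152--1159.

\end{thebibliography}

\end{document}
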